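\documentclass[10pt,leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=3cm]{geometry}

\newtheorem*{main}{Main Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem*{ques}{Question}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem*{defin}{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\eps}{\epsilon}
\newcommand{\arr}{\overleftarrow}
\newcommand{\cT}{\mathcal T}

\title[Abundance of SRB measures]{A short proof of the abundance of SRB measures\\ for H\'enon-like endomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of a theorem of Berger: if $B$ is $C^2$-small, then for most $a$ in an interval $[-2,a_0]$ the map $(x,y)\mapsto(x^2+a,0)+B(x,y,a)$ has a physical SRB measure. The map need not be invertible and may have singularities. The critical points are the zeros of one explicit $C^1$ function, and a single inequality is imposed on their orbits. One counting estimate selects the parameters and, through Fubini's theorem, also provides the hyperbolic orbits from which the measure is built.
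\end{abstract}
\maketitle

This paper is about the family of maps of the plane
\[f_a(x,y)=(x^2+a,0)+B(x,y,a),\]
where $B\colon\R^3\to\R^2$ is of class $C^2$. We give a new proof of the main result of \cite{Be}, with the same hypotheses and the same conclusion.

\begin{main}[Berger]
Given $\eta>0$, one can find $a_0>-2$ and $b>0$ such that the following holds. If the $C^2$-norm of $B$ on $[-3,3]^3$ is less than $b$, then there is a Borel set $\Omega_B\subset[-2,a_0]$ with $\Leb\Omega_B>(1-\eta)(a_0+2)$ such that, for every $a\in\Omega_B$, the map $f_a$ preserves an ergodic, hyperbolic, physical SRB probability measure.
\end{main}

No result on quadratic or H\'enon-like maps is assumed. Besides calculus and measure theory, we use only the ergodic theorems of Birkhoff, Kingman and Oseledets, and the ergodic decomposition.

\tableofcontents

\section*{Introduction}

\subsection*{History}
The case $B=0$ is Jakobson's theorem \cite{Ja}; other proofs are due, among others, to Tsujii \cite{Ts} and Yoccoz \cite{Yo}. Benedicks and Carleson \cite{BC} proved that the H\'enon family has strange attractors for a set of parameters of positive measure. Mora and Viana \cite{MV} extended this to $C^3$ H\'enon-like families. The SRB measure was constructed by Benedicks and Young \cite{BY}, and its basin was described by Benedicks and Viana \cite{BV}. Wang and Young \cite{WY1,WY2} developed a general theory of such attractors.

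The central difficulty is a circularity. The loss of derivative near the fold is controlled through the orbits of critical points. But a critical point is a tangency between expanded and contracted directions, and these exist only once the loss is controlled. In \cite{BC,MV,WY1,WY2} the circle is broken by a long induction.

Takahasi \cite{Ta} gave a definition of critical points that needs no induction, and obtained strange attractors for non-invertible $C^4$ families. Berger \cite{Be} proved the theorem above by extending Yoccoz' puzzles to the plane and encoding them in a symbolic algebra. See \cite{CP} for an intrinsic notion of critical set for surface diffeomorphisms. Each of the constructions in \cite{BC,MV,WY1,WY2,Ta,Be} takes some sixty pages or more.

\subsection*{Current developments}
We use the notions of \cite{Be}. Let $\arr M$ be the space of backward orbits $\hat z=(z_{-i})_{i\ge0}$ of a map $f$ of $\R^2$, with the product topology, and let $\hat f$ be the homeomorphism induced by $f$. An $f$-invariant measure $\mu$ has a unique $\hat f$-invariant lift $\hat\mu$.

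\begin{defin}
An arc of $\arr M$ is a \emph{Pesin local unstable manifold} of $\hat z$ if, for some neighborhood $U$ of $\hat z$, it is the connected component of $\hat z$ in the set of $\hat z'\in U$ such that $|z'_{-i}-z_{-i}|\to0$ exponentially fast.

An ergodic probability $\mu$ is \emph{hyperbolic} (of saddle type) if there is $\hat\mu$-almost everywhere a measurable invariant splitting $E^s_{z_0}\oplus E^u_{\hat z}$ into lines with a negative and a positive Lyapunov exponent.

It is \emph{SRB} if moreover there are a compact metric space $\cT$ and a topological embedding $\phi\colon(-1,1)\times\cT\to\arr M$ such that the arcs $\phi((-1,1)\times\{t\})$ are Pesin local unstable manifolds, their union has positive $\hat\mu$-measure, and the conditional measures of $\hat\mu$ on them are absolutely continuous.

It is \emph{physical} if its basin $\{z:\frac1n\sum_{i<n}\delta_{f^iz}\to\mu\}$ has positive area.
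\end{defin}

Four devices make the proof short.

\smallskip\noindent\textbf{A contracting field defined everywhere.} The most contracted direction is the sum of a series whose denominators may vanish. We truncate the denominators. This gives a $C^1$ vector field on the whole plane, for every parameter, which is the right one wherever it matters. The critical points are then the zeros of a fixed function, and they never have to be refined or continued.

\smallskip\noindent\textbf{A covering in place of a genealogy.} The critical points of order $k$ come from initial data in a bounded set of dimension four. Cutting this set into small balls shows that, for all parameters at once, the critical values lie within $(Cb)^k$ of $C^k$ curves.

\smallskip\noindent\textbf{One inequality.} We only ask that a certain sum of non-negative terms, the \emph{loss}, be at most $\eps n$ at time $n$. This replaces the usual conditions of growth, slow recurrence and free time.

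\smallskip\noindent\textbf{One measure estimate.} The estimate that excludes parameters holds for any curve transverse to the fold, critical or not. By Fubini's theorem it also yields a set of regular points of positive length. No second estimate in the phase space is needed.

\smallskip
Many ingredients are borrowed. The following go back to \cite{BC}: the splitting of a vector at the fold, binding, and the principle that strong dissipation leaves few distinguishable critical points. Our estimates on contracted directions and curvature are variants of those in \cite{BC,MV,WY1}. The closest work is \cite{Ta}. From it we take the idea of defining critical points by a condition on a finite backward orbit and of controlling all of them. Our numbers $\kappa_i$ are also akin to its distortion scales.

A global Lipschitz field appears in \cite{Be}, by Whitney extension and for another purpose; see also \cite{BV}. Bounding the excluded set by a count of intervals follows \cite{Ts,Ta,Be}. Doing so in the Chebyshev metric, without distortion bounds, follows \cite{Be}, and the metric is used in \cite{Yo}. Our weighted sum resembles the growth lemmas for billiards \cite{CM}. The measure is constructed with hyperbolic times \cite{Pl,ABV} and Hopf's argument. As in \cite{Be}, unstable manifolds are recognized as connected components in the inverse limit.

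\subsection*{Open questions}
We prove the Main Theorem, but not the finer results of \cite{Be} on the combinatorial structure of the selected maps. Nor do we address the following.

\begin{ques}
For most of the parameters selected here, is almost every point of the trapping rectangle in the basin of one SRB measure?
\end{ques}

\subsection*{Sketch of proof}
Part~1 defines the loss, the critical points and the \emph{tame} maps, whose critical values have small loss. It states five analytic propositions. The last one says that, for a tame map, a vector passing at distance $e^{-r}$ from a tangency is expanded by $e^{r/3}$ within $5r$ iterates.

Part~2 proves the theorem. In Section~\ref{s.sel} we cut a parameter interval according to the itinerary of a marked point. Away from the fold there are two branches, each expanding by almost $2$. Near the fold there are two branches for each depth $r$, each expanding by $e^{r/4}$. Summing the inverses of these expansions shows that a large loss is exponentially unlikely. Section~\ref{s.srb} builds the SRB measure.

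Part~3 proves the five propositions and is independent of Part~2. The notation is indexed at the end.

\part{Tame maps}

\section{Expansion away from the fold}

\subsection{Initial settings}\label{s.set}
We modify the family outside $[-\frac52,\frac52]^3$. We replace $x^2$ by a $C^2$ function with bounded first and second derivatives, and we multiply $B$ by a cut-off function. After renaming $b$, the map $B$ and its derivatives of order $\le2$ are bounded by $b$ on $\R^3$. The measure and the part of its basin that we construct will lie where nothing was changed.

The letters $C,c$ and the symbols $O(\cdot)$, $\asymp$ refer to positive absolute constants, which may change from line to line. We write $f=f_a$, and $Df$ for the derivative in $z=(x,y)$. We fix an absolute bound $C_1\ge4$ for $\|Df\|$. Section~\ref{s.crit} provides absolute constants $L\ge e$ and $\beta\ge2$, which do not depend on the choices that follow. Put
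\[\eps=\min\Big\{\frac1{250\beta},\frac1{10^4\log C_1}\Big\},\qquad K=\Big\lceil\frac{2600\log L}{\eps}\Big\rceil .\]
Then we take $\delta>0$ small, the integer $M$ large in terms of $\delta$ and $\eta$, and finally $b$ small in terms of $M$. We put
\begin{gather*}
a_0=-2+4^{-M-4},\qquad I=[-2+10b,\,a_0],\\
Y_a=\{|x|\le|a|+2b,\ |y|\le2b\},\qquad Z_a=Y_a\cap\{x\le-2+3\cdot4^{-M-4}\}.
\end{gather*}
For $a\in I$ we have $Y_a\subset[-2,2]^2$. Also $f_a(Y_a)\subset\operatorname{int}Y_a$, because $(|a|+2b)^2+a+b<|a|+2b$.

Let $e_1,e_2$ be the standard basis. Write $v\times w=\det(v,w)$, and let $w^\perp$ be $w$ rotated by $\pi/2$. Given a point $z_0$ and a unit vector $w_0$, we put
\[z_i=(x_i,y_i)=f^i(z_0),\qquad w_i=Df^i(z_0)w_0,\qquad W_i=|w_i|,\qquad u_i=\text{slope of }w_i .\]
The form of $f$ gives
\begin{equation}\label{e.form}
|\langle w_{i+1},e_2\rangle|\le CbW_i,\qquad|Df\,e_2|\le b,\qquad\|\det Df\|_{C^1}\le Cb,
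\end{equation}
where the $C^1$-norm is taken in $(z,a)$. For two sets of initial data,
\begin{equation}\label{e.crude}
|z_i-z_i'|+|w_i-w_i'|\le C^{i+1}\big(|z_0-z_0'|+|w_0-w_0'|+|a-a'|\big).
\end{equation}

We often compute in the frame $(w_l,w_l^\perp)$. Suppose $p_{l+1}=Df(z_l)p_l+g_l$ and $w_{l+1}\neq0$. Write $p_l=\tau_lw_l+\nu_lw_l^\perp/W_l^2$, so that $\nu_l=w_l\times p_l$. Then
\begin{equation}\label{e.frame}
\nu_{l+1}=\nu_l\det Df(z_l)+w_{l+1}\times g_l,\qquad
|\tau_{l+1}-\tau_l|\le\frac{C|\nu_l|}{W_lW_{l+1}}+\frac{|g_l|}{W_{l+1}} .
\end{equation}
If $(z_0,w_0,a)$ depends on a real variable, a dot denotes the derivative in that variable. Then \eqref{e.frame} applies to $p_l=\dot z_l$ with $g_l=\dot a\,\partial_af$. Since $w_{l+1}$ and $\partial_af$ both have small second components,
\begin{equation}\label{e.nu}
|\nu_{l+1}|\le Cb\,(|\nu_l|+W_l|\dot a|)\qquad\text{for }\nu_l=w_l\times\dot z_l .
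\end{equation}

\subsection{The loss}
For a vector $w$ based at $(x,y)$ with $|x|\le2$, put
\[\|w\|=h(x)|w|,\qquad h(x)=\Big(\frac{4+\delta^3}{4+\delta^3-x^2}\Big)^{1/2},\qquad\bar h=\max h .\]
Then $h\ge1$, $h\le2$ on $[-\delta,\delta]$, and $\bar h$ depends only on $\delta$.

\begin{lemm}\label{l.free}
Let $a\in I$ and $z_0\in Y_a$.
\begin{enumerate}[(i)]
\item $\|w_1\|\le5\|w_0\|$.
\item If $|x_0|\ge\delta$ and $|u_0|\le\sqrt b$, then $\|w_1\|\ge(2-\delta)\|w_0\|$ and $|u_1|\le\sqrt b$.
\item If $z_0\in Z_a$ and $w_0=e_1$, then for $1\le i\le M$ we have $|x_{i-1}|\ge1$, $W_i\ge3W_{i-1}$ and $W_i\ge\frac9{10}4^i$.
\end{enumerate}
\end{lemm}
\begin{proof}
With $A=x^2(4-x^2)$ we have
\[\Big(2|x|\,\frac{h(x^2-2)}{h(x)}\Big)^2=4\,\frac{A+x^2\delta^3}{A+\delta^3}.\]
This is at most $16$ on $[-2,2]$. It is at least $4$ if $|x|\ge1$, and at least $4(1-\delta/3)$ if $\delta\le|x|\le1$. Since $M$ is large and $b$ is small, (i) and (ii) follow by continuity and \eqref{e.form}.

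For (iii), the numbers $t_i=2-|x_i|$ satisfy $t_{i+1}\le4t_i+b$. Hence $t_i\le4^{i-M-3}$. For $i<M$ we get $W_{i+1}/W_i\ge4-2t_i-Cb$, and we multiply these inequalities.
\end{proof}

\begin{defi}[Loss, regular points]
For $z_0\in Z_a$ and $w_0=e_1$, the \emph{loss} at time $n$ is
\[\ell_n(z_0)=\sum_{i<n}\log^+\frac{\frac32\|w_i\|}{\|w_{i+1}\|},\]
with $\ell_n=\infty$ if $w_n=0$. The point $z_0$ is \emph{$n$-regular} if $\ell_m\le\eps m$ for every $m\le n$. It is \emph{regular} if this holds for every $n$.
\end{defi}

By Lemma~\ref{l.free}, $\ell_M=0$ on $Z_a$. By definition,
\begin{equation}\label{e.loss}
\|w_j\|\ge(3/2)^{j-i}e^{-(\ell_j-\ell_i)}\|w_i\|\qquad(i\le j).
\end{equation}
An $n$-regular point therefore satisfies
\begin{equation}\label{e.reg}
W_j\ge e^{-2\eps j}(3/2)^{j-i}W_i\quad\text{and}\quad W_j\ge e^{j/3}\qquad(0\le i\le j\le n).
\end{equation}
Indeed, for $j\le M$ this follows from Lemma~\ref{l.free}(iii). For $j>M$ it follows from \eqref{e.loss} and $\bar h\le e^{\eps M}$.

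\begin{lemm}\label{l.robust}
Let $a\in I$, $m\le n$, and let $z_0,z_0'\in Z_a$ satisfy $|z_0-z_0'|\le b^{n/2K}$. If $\ell_m(z_0)\le n$, then $|\ell_m(z_0)-\ell_m(z_0')|\le1$.
\end{lemm}
\begin{proof}
For $i\le m$, \eqref{e.loss} gives $W_i\ge e^{-n}/\bar h$. By \eqref{e.crude}, the numbers $\log\|w_i\|$ and $\log\|w_i'\|$ then differ by at most $C(\delta)C^nb^{n/2K}\le1/(2n)$. So each term of the loss changes by at most $1/n$.
\end{proof}

\section{Critical points}\label{s.crit}
The five propositions of this section are proved in Part~3.

\subsection{The contracting field}

\begin{prop}\label{p.field}
There is a function $S(z,a)$ on $\R^3$ with $\|S\|_{C^1}\le Cb$ such that the field $e^s=(-S,1)$ has the following property. If $n\ge1$ and $|Df^i(z)e_1|\ge\frac14$ for all $i\le n$, then $|Df^n(z)e^s(z)|\le(Cb)^n$.
\end{prop}

\begin{prop}[Distortion]\label{p.dist}
There is an absolute constant $c_0>0$ with the following property. Suppose $W_i\ge1$ for $0\le i\le n$. Put $D_i=|Df^i(z_0)e_1|$ and $\kappa_i=\max_{i\le l\le n}2^{i-l}W_i/W_l$.
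\begin{enumerate}[(i)]
\item $W_i/2\le D_i\le CW_i$ for $i\le n$.
\item Let $z'$ be joined to $z_0$ by a piecewise $C^1$ path with velocity $\lambda_1e_1+\lambda_2e^s$, where $\int|\lambda_1|\le T$, $\int|\lambda_2|\le H$ and
\[H+T\sum_{i<n}\kappa_i^2W_i\le c_0 .\]
Then $\frac12D_i\le|Df^i(z')e_1|\le\frac32D_i$ and $|Df^i(z')e^s(z')|\le(Cb)^i$ for $1\le i\le n$.
\end{enumerate}
\end{prop}

For $|u|\le1$, define $\alpha_a(z,u)$ by the decomposition
\begin{equation}\label{e.split}
Df_a(z)(1,u)=\alpha_a(z,u)\,e_1+O(b)\,e^s(f_az).
\end{equation}
Explicitly, $\alpha=X+S(f_az,a)X'$, where $(X,X')=Df_a(z)(1,u)$. Hence
\begin{equation}\label{e.alpha}
\alpha_a(z,u)-2x\ \text{ has $C^1$-norm at most $Cb$ in $(x,y,u,a)$, on }\{|x|\le2,\ |u|\le1\}.
\end{equation}

\subsection{Records and critical points}

\begin{defi}[Record]
A triple $(z_0,w_0,a)$ with $|w_0|=1$ is an \emph{$A$-record of length $k\ge1$} if $W_i\le AW_k$ for $0\le i\le k$.
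\end{defi}

The end of a record hardly depends on its beginning.

\begin{prop}\label{p.rec}
Let $(z_0,w_0,a)$ be a $C^1$ family of $100$-records of length $k$. Put $N=|w_0\times\dot z_0|+|w_0\times\dot w_0|$. Then $|u_k|\le Cb$ and
\[|\dot y_k-u_k\dot x_k|\le Cb|\dot a|+(Cb)^kN,\qquad|\dot u_k|\le Cb(|\dot x_k|+|\dot a|)+(Cb)^kN .\]
\end{prop}

\begin{defi}[Critical point]
Let $a\in I$. A $50$-record $(z_0,w_0,a)$ of length $k$ is \emph{critical} if $z_0,\dots,z_k\in[-\frac52,\frac52]^2$, $|x_k|\le1$ and $\alpha_a(z_k,u_k)=0$. We then call $z_k$ a \emph{critical point of order $k$}, with slope $u_k$, and $f_a(z_k)$ a \emph{critical value of order $k$}.
\end{defi}

By \eqref{e.alpha}, critical points are $O(b)$-close to the origin. So critical values lie in $Z_a$. Deleting the beginning of a record shows that a critical value of order $k$ also has every order $1\le k'\le k$.

\begin{defi}[Admissible curve]
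A $C^1$ map $V$ from a subinterval of $I$ to $\R^2$ is \emph{admissible} if $V(a)\in Z_a$ and $|V'(a)-e_1|\le\sqrt b$ for all $a$.
\end{defi}

\begin{prop}\label{p.crit}
There is an absolute constant $L\ge e$ such that the following holds for all $k\ge1$.
\begin{enumerate}[(i)]
\item Let $(z_0,w_0,a)$ be a $20$-record of length $k$ with $a\in I$, $z_0\in Y_a$, $|x_k|\le\delta$ and $|\alpha_a(z_k,u_k)|\le d\le L^{-3k}$. Then $f_a$ has a critical point $(x_\zeta,y_\zeta)$ of order $k$, with slope $u_\zeta$, such that
\[|x_k-x_\zeta|\le d,\qquad|u_k-u_\zeta|\le d,\qquad|y_k-y_\zeta-u_\zeta(x_k-x_\zeta)|\le d^2 .\]
\item There is a family of at most $L^{13k}$ admissible curves such that, for every $a\in I$, each critical value of order $k$ of $f_a$ is within $(Cb)^k$ of $V(a)$ for some curve $V$ of the family.
\end{enumerate}
\end{prop}

\subsection{Tame maps and binding}

\begin{defi}[Tame map]
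The map $f_a$ is \emph{$n$-tame} if, for every $1\le m\le n$, all its critical values of order $\lceil m/K\rceil$ satisfy $\ell_m\le\eps m$. Let $\Omega_n$ be the set of such $a\in I$.
\end{defi}

Thus $\Omega_M=I$. If $a\in\Omega_n$, the critical values of order $k$ are $\min(n,Kk)$-regular.

\begin{prop}[Binding]\label{p.bind}
There is an absolute constant $\beta\ge2$ with the following property. Let $a^*\in\Omega_n$. Consider a $20$-record of length $j$ for $f_{a^*}$ which starts in $Y_{a^*}$ and ends at $z^*=(x^*,y^*)$ with slope $u^*$. Let $r$ be a real number, $d=e^{-r}$, and assume
\[|x^*|\le\delta,\qquad|\alpha_{a^*}(z^*,u^*)|\le d\le10\delta,\qquad r\le j,\qquad5r\le n .\]
\begin{enumerate}[(i)]
\item There is $m\le5r$ such that $|Df_{a^*}^m(z^*)(1,u^*)|\le e^{-r/2}$.
\item There is $1\le p\le5r$ with the following property. Suppose that $(z,u,a)$ satisfies
\begin{equation}\label{e.box}
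|x-x^*|\le d,\quad|y-y^*-u^*(x-x^*)|\le d^2,\quad|a-a^*|\le d^\beta,\quad|u|\le1,
\end{equation}
and $|\alpha_a(z,u)|\ge d/e$. Then the numbers $U_i=|Df_a^i(z)(1,u)|$ satisfy $U_p\ge e^{r/3}$, and $U_i\le10U_p$ for $0\le i\le p$.
\end{enumerate}
\end{prop}

For $a\in I$, let $G_a$ be the set of points $(a+t,0)$, $0\le t\le4^{-M-4}$, that are regular for $f_a$. Put $\Omega_B=\{a\in I:\Leb G_a>0\}$. This is a Borel set. The Main Theorem is the conjunction of the next two statements.

\begin{theo}[Abundance]\label{t.ab}
$\Leb\big([-2,a_0]\setminus\Omega_B\big)<\eta\,(a_0+2)$.
\end{theo}

\begin{theo}[Existence of the SRB measure]\label{t.srb}
If $a\in\Omega_B$, then $f_a$ preserves an ergodic, hyperbolic, physical SRB probability measure.
\end{theo}

\part{Parameter selection and SRB measure}

\section{Proof of the abundance}\label{s.sel}

\subsection{The measure estimate}
Let $V\colon J\to\R^2$ be an admissible curve and let $n>M$. Define
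\[E_n(V)=\big\{a\in J\cap\Omega_{n-1}:\ \ell_m(V(a))\le\eps m+1\text{ for all }m<n,\ \ \ell_n(V(a))\ge\eps n-1\big\}.\]
In this section $\Leb$ denotes outer measure.

\begin{prop}\label{p.meas}
$\Leb E_n(V)\le4^{-M}e^{-\eps n/100}$.
\end{prop}

We fix $V$ and $n$, and write $E=E_n(V)$. We iterate $z_0=V(a)$ and $w_0=e_1$ by $f_a$. A dot now means $d/da$.

\begin{defi}[Piece]
A \emph{piece} $(\omega,j,\Lambda,R)$ consists of an interval $\omega\subset J$, a time $j\ge M$, and numbers $\Lambda\ge e^{j/20}$ and $R\ge0$, such that for every $a\in\omega$:
\begin{enumerate}[(P1)]
\item $\|w_j\|\ge\Lambda$, and $W_i\le10\|w_j\|$ for $i\le j$;
\item $W_l\ge e^{l/25}$ and $W_i\le e^{l/100}W_l$ for $0\le i\le l\le j$;
\item $\ell_j\le9R$.
\end{enumerate}
\end{defi}

By Lemma~\ref{l.free}, $(J,M,4^M/2,0)$ is a piece. We call it the root.

\begin{lemm}[Transversality]\label{l.trans}
On a piece we have $|u_j|\le\sqrt b$ and $|\dot x_j|\ge W_j/3$. In particular $x_j$ is monotone on $\omega$, and $\Leb\omega\le12\bar h/\Lambda$.
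\end{lemm}
\begin{proof}
By (P1), $W_{j-1}\le10\bar hW_j$. So \eqref{e.form} bounds the slope.

Write $\dot z_l=\tau_lw_l+\nu_lw_l^\perp/W_l^2$. We have $|\tau_0-1|\le\sqrt b$ and $|\nu_0|\le\sqrt b$. By \eqref{e.nu} and (P2), $|\nu_l|\le C\sqrt b\,e^{l/100}W_l$. Now \eqref{e.frame}, (P2) and Lemma~\ref{l.free}(iii) give
\[|\tau_j-\tau_0|\le\sum_{l=1}^j\frac{1+C\sqrt b\,e^{l/100}}{W_l}\le\frac{10}9\sum_{l\ge1}4^{-l}+\sum_{l>M}e^{-l/25}+C\sqrt b\le0.4 .\]
Moreover $|\nu_j|/W_j\le C\sqrt b\,e^{j/100}\le C\sqrt b\,W_j$. Hence $\dot z_j=\tau_jw_j+O(\sqrt b)W_j$ with $\tau_j\ge\frac12$, and $|\dot x_j|\ge W_j/3$. The last claim follows from $|x_j|\le2$.
\end{proof}

\subsection{Subdivision of a piece}
Let $(\omega,j,\Lambda,R)$ be a piece with $j<n$. Since $x_j$ is monotone, the sets
\[\omega^\pm=\{\pm x_j\ge\delta\},\qquad\omega^0=\{|x_j|<\delta\}\]
are subintervals of $\omega$.

On $\omega^0$ we have $h(x_j)\le2$, so $(V(a),e_1,a)$ is a $20$-record of length $j$. Proposition~\ref{p.rec} applies with $N\le\sqrt b$. Put $\alpha_j(a)=\alpha_a(z_j,u_j)$. Using $|\dot x_j|\ge\frac13$ and \eqref{e.alpha}, we get on $\omega^0$
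\begin{equation}\label{e.flat}
|\dot y_j-u_j\dot x_j|\le Cb,\qquad|\dot u_j|\le Cb|\dot x_j|,\qquad\dot\alpha_j=(2+O(b))\,\dot x_j .
\end{equation}
So $\alpha_j$ is monotone. Thus $\omega^0$ is covered by the intervals
\[\omega^\infty=\{a\in\omega^0:|\alpha_j|\le e^{-10\eps j}\},\qquad\omega^{\pm,r}=\{a\in\omega^0:e^{-r-1}<\pm\alpha_j\le e^{-r}\},\]
where $r$ runs over the integers with $r\le10\eps j$ and $e^{-r}\le10\delta$.

\begin{lemm}\label{l.child}
The quadruples $(\omega^\pm,j+1,(2-\delta)\Lambda,R)$ are pieces. If $\omega^{\pm,r}$ meets $E$, then $(\omega^{\pm,r},j+p,e^{r/4}\Lambda,R+r)$ is a piece for some $1\le p\le5r$.
\end{lemm}
\begin{proof}
Let $j'$ be the new time. In both cases the new value of $\Lambda$ is at least $e^{j'/20}$. For $\omega^\pm$, properties (P1) and (P3) follow from Lemma~\ref{l.free}(ii).

Let $a^*\in E\cap\omega^{\pm,r}$, put $d=e^{-r}$, and mark with a star the values at $a^*$. For $a\in\omega^{\pm,r}$, \eqref{e.flat} gives $|x_j-x_j^*|\le d$. Lemma~\ref{l.trans} then gives
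\[|a-a^*|\le3d\,e^{-j/25}\le d^\beta,\]
because $\beta r\le10\beta\eps j\le j/25$. Integrating \eqref{e.flat}, we obtain
\[|y_j-y_j^*-u_j^*(x_j-x_j^*)|\le Cb|a-a^*|+Cbd^2\le d^2 .\]
Also $a^*\in\Omega_{n-1}$ and $5r\le j\le n-1$. So Proposition~\ref{p.bind}(ii) applies, with one value of $p$, to $(z_j,u_j,a)$ for all $a\in\omega^{\pm,r}$. With $j'=j+p$ we get
\[\|w_{j'}\|\ge\tfrac14e^{r/3}\|w_j\|\ge e^{r/4}\|w_j\|,\qquad W_i\le10W_{j'}\quad(j\le i\le j').\]
This proves (P1).

For (P3), put $t_i=\log(\|w_{i+1}\|/\|w_i\|)$. By Lemma~\ref{l.free}(i) we have $t_i\le\log5$, so the $i$-th term of the loss is at most $\log5-t_i$. Since $\sum_{j\le i<j'}t_i\ge0$, we get $\ell_{j'}-\ell_j\le p\log5\le9r$.

It remains to prove (P2), in both cases, for $j<l\le j'$. Since $j'-l\le50\eps l$, the choices of $\eps$ and $M$ give
\[\|w_{j'}\|\le\bar h\,C_1^{50\eps l}\,W_l\le\tfrac1{10}e^{l/100}W_l .\]
We conclude with (P1) at time $j'$ and $\|w_{j'}\|\ge e^{l/20}$.
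\end{proof}

The pieces given by this lemma are the \emph{children} of $(\omega,j,\Lambda,R)$. Together with $\omega^\infty$ they cover $E\cap\omega$.

\begin{lemm}\label{l.deep}
We have $\Leb\omega^\infty\le7e^{-10\eps j}/\Lambda$. If $j<n/2$, then $\omega^\infty$ does not meet $E$.
\end{lemm}
\begin{proof}
The first claim follows from \eqref{e.flat} and $|\dot x_j|\ge\Lambda/6$. Suppose $a\in E\cap\omega^\infty$ and $j<n/2$. Proposition~\ref{p.bind}(i) with $r=10\eps j$ gives $m\le j$ such that $W_{j+m}\le e^{-5\eps j}W_j$. By \eqref{e.loss},
\[\ell_{j+m}\ge5\eps j-\log\bar h>2\eps j+1\ge\eps(j+m)+1 .\]
Since $j+m<n$, this contradicts $a\in E$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.meas}]
Starting from the root, subdivide every piece of time $j<n$. This gives a finite tree with at most $n$ generations. Give each piece the weight $\pi=e^{R/8}/\Lambda$. The total weight of the children of a piece, divided by its own weight, is at most
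\[\frac2{2-\delta}+2\sum_{r:\,e^{-r}\le10\delta}e^{-r/8}\le e^{\eps/1000},\]
since $\delta$ is small. So the weights of all the pieces add up to at most $2\cdot4^{-M}n\,e^{\eps n/1000}$.

The set $E$ is covered by intervals of two kinds.
\begin{itemize}
\item Pieces of time $j\ge n$ that meet $E$. For these $9R\ge\eps n-1$, by (P3). By Lemma~\ref{l.trans} their length is at most $C\bar h\,e^{-\eps n/72}\pi$.
\item Intervals $\omega^\infty$ of pieces of time $j\ge n/2$. By Lemma~\ref{l.deep} their length is at most $7e^{-5\eps n}\pi$.
\end{itemize}
Therefore $\Leb E\le C\bar h\,n\,4^{-M}e^{\eps n/1000-\eps n/72}$. This is at most $4^{-M}e^{-\eps n/100}$, since $n>M$ and $M$ is large.
\end{proof}

\subsection{Proof of Theorem~\ref{t.ab}}
Let $n>M$, $k=\lceil n/K\rceil$ and $a\in\Omega_{n-1}\setminus\Omega_n$. Then $f_a$ has a critical value $v$ of order $k$ which is $(n-1)$-regular and has $\ell_n(v)>\eps n$. One of the curves $V$ of Proposition~\ref{p.crit}(ii) satisfies
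\[|v-V(a)|\le(Cb)^k\le b^{n/2K}.\]
Apply Lemma~\ref{l.robust} to $(v,V(a))$ for $m<n$, and to $(V(a),v)$ for $m=n$. It shows that $a\in E_n(V)$. By Proposition~\ref{p.meas} and the choice of $K$,
\[\Leb(\Omega_{n-1}\setminus\Omega_n)\le L^{13k}\,4^{-M}e^{-\eps n/100}\le L^{13}\,4^{-M}e^{-\eps n/200}.\]

The curves $V_t(a)=(a+t,0)$, $0\le t\le4^{-M-4}$, are admissible too. If $a\in I\setminus\Omega_B$, then $V_t(a)$ fails to be regular for almost every $t$. By Fubini's theorem there is a $t$ such that $V_t(a)$ fails to be regular for almost every $a\in I\setminus\Omega_B$.

Such a parameter is either outside $\bigcap_n\Omega_n$, or in $E_n(V_t)$, where $n>M$ is the first time at which $\ell_n(V_t(a))>\eps n$. Since $\Omega_M=I$, we obtain
\[\Leb\big([-2,a_0]\setminus\Omega_B\big)\le10b+(L^{13}+1)\,4^{-M}\sum_{n>M}e^{-\eps n/200}.\]
This is less than $\eta\,4^{-M-4}$ when $M$ is large and $b$ is small.\qed

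\section{Structure along the unstable manifolds}\label{s.srb}
We now prove Theorem~\ref{t.srb}. Fix $a\in\Omega_B$ and write $Y=Y_a$, $G=G_a$. Let $\arr Y$ be the compact set of backward orbits in $Y$. In this section the constants $C,c$ may depend on $\delta$.

A \emph{leaf} is an integral curve of $e^s$ across the strip $\{|y|\le2b\}$. The leaves are graphs over $[-2b,2b]$, and they form a $C^1$ foliation of the strip.

\subsection{Hyperbolic times}
Call $n$ a \emph{hyperbolic time} of $z_0\in G$ if $\ell_n-\ell_i\le2\eps(n-i)$ for all $i\le n$. At least half of the times in $[1,N]$ are hyperbolic. Indeed, the running maximum of $2\eps n-\ell_n$ increases only at hyperbolic times, each time by at most $2\eps$, and it is at least $\eps N$ at time $N$. At a hyperbolic time, \eqref{e.loss} gives
\begin{equation}\label{e.hyp}
W_l\ge\bar h^{-1}(3/2)^{l-i}e^{-2\eps(n-i)}W_i\qquad(0\le i\le l\le n).
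\end{equation}
In particular $W_i\le\bar he^{-(n-i)/3}W_n$.

\begin{lemm}\label{l.rect}
There is $\rho>0$, depending only on $\delta$, with the following property. Let $z_0\in Y$, $|w_0|=1$ and $n\ge1$ satisfy \eqref{e.hyp}, and assume $W_i\ge1$ for $i\le n$. Then there is a horizontal segment $\sigma$ centered at $z_0$, of length at most $1/W_n$, such that:
\begin{enumerate}[(i)]
\item $|Df^ie_1|\asymp W_i$ on $\sigma$, for $i\le n$;
\item $x\circ f^n$ maps $\sigma$ monotonically, with derivative $\asymp W_n$ in absolute value, onto an interval containing $[x_n-2\rho,x_n+2\rho]$;
\item for $1\le i\le n$, the image by $f^i$ of any leaf meeting $\sigma$ has diameter at most $(Cb)^i$.
\end{enumerate}
\end{lemm}
\begin{proof}
By \eqref{e.hyp} we have $\kappa_i\le\bar he^{2\eps(n-i)}$, hence $\sum_{i<n}\kappa_i^2W_i\le CW_n$. Apply Proposition~\ref{p.dist} with $T=c/W_n$ and $H=4b$ to paths that run horizontally and then along a leaf. This gives (i) and (iii). By \eqref{e.form}, the second component of $Df^ne_1$ is $O(b)W_n$ on $\sigma$. This gives (ii).
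\end{proof}

\subsection{Plaques}
Let $\Sigma=Y\cap\{y=0\}$. The map $\hat f$ extends to the compact space $\mathcal X$ of all sequences $(z_{-i})_{i\ge0}$ in $Y$, by appending $f(z_0)$. Define $\Phi_n\colon\Sigma\to\mathcal X$ and measures $\hat\mu_N$ by
\[\Phi_n(z)=(\dots,0,0,z,fz,\dots,f^nz),\qquad\hat\mu_N=\frac1N\sum_{n=1}^N(\Phi_n)_*\Leb_\Sigma .\]
Every limit of $\hat\mu_N$ is $\hat f$-invariant and carried by $\arr Y$.

Cover $[-2,2]$ by finitely many closed intervals of length $\rho$. For one of them, $J$, the sets
\[G_n=\{z_0\in G: n\text{ is a hyperbolic time and }x_n\in J\}\]
satisfy $\limsup_N\frac1N\sum_{n\le N}\Leb G_n>0$.

Let $n$ be large and $z_0\in G_n$. By \eqref{e.reg}, Lemma~\ref{l.rect} applies and $\sigma\subset\Sigma$. Let $\omega\subset\sigma$ be the interval mapped onto $J$ by $x\circ f^n$. It is a connected component of $\Sigma\cap(x\circ f^n)^{-1}(J)$. So, for fixed $n$, two such intervals are equal or disjoint. Put
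\[\gamma^{n,\omega}=\Phi_n\circ(x\circ f^n|_\omega)^{-1}\colon J\to\mathcal X .\]
By Lemma~\ref{l.rect}, this map belongs to the space $\mathcal P$ of maps $\gamma=(\gamma_{-i})_{i\ge0}\colon J\to\mathcal X$ such that
\begin{equation}\label{e.lip}
x\circ\gamma_0=\mathrm{id},\qquad\operatorname{Lip}(\gamma_{-i})\le Ce^{-i/3}.
\end{equation}
The space $\mathcal P$ is compact and metrizable for uniform convergence. The same lemma gives
\[(\Phi_n)_*\Leb_\omega\ge c\,\Leb(\omega)\,\gamma^{n,\omega}_*\Leb_J .\]

Consider the measures $P_N=\frac1N\sum_{n\le N}\sum_\omega\Leb(\omega)\,\delta_{\gamma^{n,\omega}}$ on $\mathcal P$. Along a suitable subsequence, $\hat\mu_N\to\hat\mu$ and $P_N\to P\ne0$. Then
\begin{equation}\label{e.dom}
0\neq\nu\ll\hat\mu,\qquad\text{where }\nu=\int\gamma_*\Leb_J\,dP(\gamma).
\end{equation}
Let $\cT$ be the support of $P$. Its elements are limits of maps $\gamma^{n,\omega}$ with $n\to\infty$, so they take values in $\arr Y$. We call their images \emph{plaques}.

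\begin{lemm}\label{l.comp}
Each plaque is a connected component of $\{\hat z\in\arr Y:x(z_0)\in J\}$.
\end{lemm}
\begin{proof}
Let $\gamma=\lim\gamma^{n,\omega}$. Each $\omega$ contains a point of $G_n$. Pass to a limit of the orbits of these points and of the vectors $w_{n-i}/W_n$. We obtain $\hat z\in\gamma(J)$ and non-zero vectors $w_{-i}$, with $Df(z_{-i-1})w_{-i-1}=w_{-i}$ and $W_0=1$. They satisfy \eqref{e.hyp} on every time interval ending at $0$.

Since $W_{-i}\to0$, there are arbitrarily large $m$ with $W_{-m}=\min_{0\le i\le m}W_{-i}$. For such $m$, apply Lemma~\ref{l.rect} to $z_{-m}$ and $w_{-m}/W_{-m}$, with $n=m$. Let $\sigma_m$ be the resulting segment.

Let $\mathcal K\supset\gamma(J)$ be the component of $\hat z$. By (ii) and (iii), $f^m$ sends the leaves through the two endpoints of $\sigma_m$ outside $\{x\in J\}$. The projection of $\mathcal K$ to the coordinate $-m$ is connected, contains $z_{-m}$ and avoids these two leaves. So it lies between them.

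Now let $\hat z',\hat z''\in\mathcal K$ satisfy $x(z_0')=x(z_0'')$. Slide $z'_{-m}$ and $z''_{-m}$ along their leaves to points $p',p''\in\sigma_m$. By (iii), the abscissae of $f^mp'$ and $f^mp''$ differ by at most $2(Cb)^m$. By (i) and (ii), it follows that $|f^{m-i}p'-f^{m-i}p''|\le C(Cb)^m$ for $i\le m$. Using (iii) again,
\[|z'_{-i}-z''_{-i}|\le C(Cb)^{m-i}\qquad(i<m).\]
Letting $m\to\infty$ gives $\hat z'=\hat z''$. So $x(z_0)$ is injective on $\mathcal K$. It already takes every value of $J$ on $\gamma(J)$, hence $\mathcal K=\gamma(J)$.
\end{proof}

Distinct elements of $\cT$ therefore have disjoint plaques. By compactness, $\phi(x,\gamma)=\gamma(x)$ is an embedding of $J\times\cT$.

Let $J^\circ$ be the interior of $J$. Each arc $\gamma(J^\circ)$ is a Pesin local unstable manifold of each of its points, for the neighborhood $\{x(z_0)\in J^\circ\}$. Indeed, its points are exponentially backward asymptotic by \eqref{e.lip}. Conversely, a backward orbit asymptotic to a point of $\arr Y$ lies in $\arr Y$, since $f(Y)\subset\operatorname{int}Y$. So Lemma~\ref{l.comp} applies to it.

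\subsection{Construction of the SRB measure}
\emph{Ergodicity.} For $\hat\mu$-almost every $\hat z$, the averages $\frac1N\sum_{i<N}\delta_{\hat f^{-i}\hat z}$ converge to an ergodic probability $\xi(\hat z)$. These probabilities are the conditional measures of $\hat\mu$ on the level sets of $\xi$.

By \eqref{e.lip}, on each plaque $\xi$ is either constant or nowhere defined. So the conditional measures of $\nu$ on the level sets have the form $\int\gamma_*\Leb_J\,dP_\xi(\gamma)$, where $P_\xi$ disintegrates $P$. Since $\nu\ll\hat\mu$, almost every one of them is absolutely continuous with respect to the corresponding $\xi$.

Replacing $(\hat\mu,P)$ by one such pair $(\xi,P_\xi)$, we may assume that $\hat\mu$ is an ergodic probability and that \eqref{e.dom} still holds. We keep the same set $\cT$. Let $\mu$ be the projection of $\hat\mu$ to the plane.

\smallskip\noindent\emph{Absolute continuity.} By \eqref{e.dom}, $\phi(J^\circ\times\cT)$ has positive $\hat\mu$-measure. Let $\mathcal N$ be a Borel subset of it that meets every plaque in a set of length zero. We claim that $\hat\mu(\mathcal N)=0$.

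Fix $n\ge0$ and $\gamma\in\cT$. Let $O$ be one of the countably many components of
\[\{s\in J^\circ:x(f^n\gamma_0(s))\in J^\circ\}.\]
By Lemma~\ref{l.comp}, the connected set $\hat f^n\gamma(O)$ either misses all plaques or lies in a single plaque $\tilde\gamma(J)$. In the second case, $\{s\in O:\hat f^n\gamma(s)\in\mathcal N\}$ is contained in the image of the null set $\tilde\gamma^{-1}(\mathcal N)$ under the Lipschitz map $x\circ\tilde\gamma_{-n}$. Hence $\nu(\hat f^{-n}\mathcal N)=0$ for all $n\ge0$.

If $\hat\mu(\mathcal N)$ were positive, then $\bigcup_{n\ge0}\hat f^{-n}\mathcal N$ would have full $\hat\mu$-measure by ergodicity. It would then have full $\nu$-measure, a contradiction. This proves the claim.

Apply the claim to the set of points at which the conditional measure of $\hat\mu$ on the plaque has infinite density with respect to length. This set carries the singular parts of the conditional measures. So these measures are absolutely continuous.

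\smallskip\noindent\emph{Hyperbolicity.} We use the following form of Oseledets' theorem \cite{FLQ}. \emph{For a bounded measurable cocycle of possibly singular matrices over an invertible ergodic system, there is almost everywhere a measurable splitting into subspaces $E_j$, one for each Lyapunov exponent $\chi_j\ge-\infty$. The non-zero vectors of $E_j$ grow at rate $\chi_j$. The cocycle maps $E_j$ into $E_j$, and onto it if $\chi_j>-\infty$.}

For $\nu$-almost every point $\hat z=\gamma(s)$, all the derivatives $\gamma_{-i}'(s)$ exist, and
\[Df^i(z_{-i})\gamma'_{-i}(s)=\gamma_0'(s),\qquad|\gamma_0'(s)|\ge1,\qquad|\gamma'_{-i}(s)|\le Ce^{-i/3}.\]
By Kingman's theorem for $\hat f^{-1}$, the top exponent is the almost sure limit of $\frac1i\log\|Df^i(z_{-i})\|$. So it is at least $\frac13$. The sum of the two exponents is at most $\log(Cb)$, so the other one is negative.

We obtain a splitting $E^s\oplus E^u$. The line $E^s$ consists of the vectors contracted in the future, so it depends only on $z_0$. Thus $\mu$ is a hyperbolic SRB measure.

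\smallskip\noindent\emph{The measure is physical.} By Birkhoff's theorem, a unit vector $v_0\in E^u$ has preimages $v_{-i}\in E^u$ that tend to $0$. Since
\[|\gamma_0'\times v_0|\le(Cb)^i|\gamma'_{-i}|\,|v_{-i}|\to0,\]
the vector $\gamma_0'(s)$ spans $E^u$ at $\nu$-almost every point.

We can therefore fix $\gamma$ such that, for almost every $s$, the point $\gamma_0(s)$ is in the basin of $\mu$ and $|Df^n\gamma_0'(s)|\to\infty$. There are an integer $m\ge0$ and a set $A\subset J$ of positive measure such that, for $s\in A$, these properties hold and $|Df^n\gamma'_0(s)|$ is minimal at $n=m$.

For $s\in A$, apply Proposition~\ref{p.dist} at the point $f^m\gamma_0(s)$, to the direction of $Df^m\gamma_0'(s)$, with $T=0$, $H=4b$ and $n$ arbitrary. The leaf through this point is exponentially contracted, so it lies in the basin. It is not tangent to $Df^m\gamma_0'(s)$, since that vector is not contracted.

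Let $\Pi$ be the $C^1$ projection along the leaves onto $\{y=0\}$. The Lipschitz function $\Pi\circ f^m\circ\gamma_0$ has non-zero derivative on $A$. By the area formula, the image of $A$ has positive length. The leaves through this image fill a set of positive area in the basin. Their orbits stay $O(b)$-close to $Y$, where $f$ was not modified. This proves Theorem~\ref{t.srb}.\qed

\part{Analytic bounds}

\section{Contraction and distortion}

\subsection{Proof of Proposition~\ref{p.field}}
Take $z_0=z$ and $w_0=e_1$, and put $\Delta_m=\det Df^m(z)$. When $w_m\ne0$, let $s_m=\langle Df^me_2,w_m\rangle/W_m^2$. Then $s_0=0$ and
\begin{equation}\label{e.sm}
Df^m(e_2-s_me_1)=\Delta_m\,w_m^\perp/W_m^2 .
\end{equation}
Apply $Df(z_m)$ and take the scalar product with $w_{m+1}$. This gives
\[s_{m+1}-s_m=\frac{\Delta_m\langle Df(z_m)w_m^\perp,w_{m+1}\rangle}{W_m^2W_{m+1}^2}.\]
Fix a $C^1$ function $\chi$ on $[0,\infty)$ with $\chi(t)=1/t$ for $t\ge\frac1{16}$. Define, for all $(z,a)$,
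\[S=\sum_{m\ge0}\Delta_m\,\langle Df(z_m)w_m^\perp,w_{m+1}\rangle\,\chi(W_m^2)\,\chi(W_{m+1}^2).\]
For $m\ge1$, \eqref{e.form} and the chain rule show that $\Delta_m$ has $C^1$-norm at most $(Cb)^m$. The other factors have $C^1$-norm at most $C^m$. The term $m=0$ has $C^1$-norm $O(b)$, since $Df\,e_2=\partial_yB$. So $\|S\|_{C^1}\le Cb$.

If $W_i\ge\frac14$ for $i\le n$, the first $n$ terms add up to $s_n$. Hence $|S-s_n|\le(Cb)^n$, and \eqref{e.sm} gives
\[|Df^ne^s|\le4|\Delta_n|+|S-s_n|\,W_n\le(Cb)^n .\tag*{\qed}\]

\subsection{Proof of Proposition~\ref{p.dist}}
We first show that
\begin{equation}\label{e.norm}
\|Df^{j-i-1}(z_{i+1})\|\le C\kappa_i^2\,W_j/W_i\qquad(0\le i<j\le n).
\end{equation}
Iterate a unit vector $p_{i+1}$ based at $z_{i+1}$, and use \eqref{e.frame} with $g_l=0$. We have $|\tau_{i+1}|\le1/W_{i+1}$ and $|\nu_l|\le(Cb)^{l-i-1}C_1W_i$. By definition, $1/W_l\le2^{l-i}\kappa_i/W_i$, and $\kappa_i\ge1$. Therefore
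\[\frac{|p_j|}{W_j}\le|\tau_j|+\frac{|\nu_j|}{W_j^2}\le\frac{C\kappa_i^2}{W_i}\sum_{l>i}(Cb)^{l-i-1}4^{l-i}\le\frac{C\kappa_i^2}{W_i},\]
which is \eqref{e.norm}.

Since $\kappa_0=1$, \eqref{e.norm} and \eqref{e.form} give $D_j\le CW_j$ and $|Df^je_2|\le CbW_j$ for $j\ge1$. As $W_j\le D_j+|Df^je_2|$, this proves (i).

We prove the first inequality of (ii) by induction on the time $j$, for all points $z'$ of the path at once. Assume it holds for the times $i<j$. At those times $|Df^ie_1|\ge\frac14$ along the path. So Proposition~\ref{p.field} applies, and integrating the velocity gives
\[|z_i'-z_i|\le C\big(TW_i+H(Cb)^i\big)\qquad(i<j).\]
We use the identity
\[Df^j(z')e_1-Df^j(z_0)e_1=\sum_{i<j}Df^{j-i-1}(z_{i+1})\big(Df(z_i')-Df(z_i)\big)Df^i(z')e_1 .\]
By \eqref{e.norm} and (i), its norm is at most
\[CD_j\sum_{i<j}\kappa_i^2\big(TW_i+H(Cb)^i\big).\]
Since $\kappa_i\le W_i\le C_1^i$, this is at most $Cc_0D_j$, hence at most $D_j/2$ if $c_0$ is small. This completes the induction. The second inequality of (ii) now follows from Proposition~\ref{p.field}.\qed

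\section{Records and critical points}

\subsection{Proof of Proposition~\ref{p.rec}}
For a $100$-record we have
\[W_k\ge\tfrac1{100},\qquad C_1^{i-k}W_k\le W_i\le100W_k .\]
So \eqref{e.form} gives $|u_k|\le Cb$. By \eqref{e.nu}, the numbers $\nu_i=w_i\times\dot z_i$ satisfy
\begin{equation}\label{e.nui}
|\nu_i|\le(Cb)^iN+CbW_k|\dot a|\qquad(0\le i\le k).
\end{equation}
Since $\nu_k=\langle w_k,e_1\rangle(\dot y_k-u_k\dot x_k)$, the first estimate follows.

Next we bound $\dot z_i$ for $i<k$. Write $\dot z_i=\tau_iw_i+n_i$ with $n_i\perp w_i$. By \eqref{e.nui},
\[|n_i|=|\nu_i|/W_i\le C^{k-i}\big((Cb)^iN+|\dot a|\big).\]
Moreover $\dot z_k=\tau_iw_k+Df^{k-i}n_i+O(C^{k-i}|\dot a|)$, and $|\tau_i|W_i\le100|\tau_i|W_k$. Hence
\begin{equation}\label{e.zi}
|\dot z_i|\le C^{k-i}\big(|\dot z_k|+|\dot a|+(Cb)^iN\big).
\end{equation}

Finally let $\theta_i=w_i\times\dot w_i$. We have $\dot w_{i+1}=Df(z_i)\dot w_i+g_i$, where $|g_i|\le CW_i(|\dot z_i|+|\dot a|)$. The second component of $g_i$ satisfies the same bound with an extra factor $b$. As in \eqref{e.nu},
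\[|\theta_{i+1}|\le Cb\big(|\theta_i|+W_i^2(|\dot z_i|+|\dot a|)\big).\]
We have $\theta_k=\langle w_k,e_1\rangle^2\dot u_k$. Together with \eqref{e.zi}, this gives
\[|\dot u_k|\le(Cb)^kN+\sum_{i<k}(Cb)^{k-i}\big(|\dot z_k|+|\dot a|+(Cb)^iN\big)\le Cb(|\dot z_k|+|\dot a|)+(Cb)^kN .\]
By the first estimate, we may replace $|\dot z_k|$ by $|\dot x_k|$.\qed

\subsection{Proof of Proposition~\ref{p.crit}}
We regard $\xi=(z_0,w_0,a)$ as a point of $\R^2\times\mathbb S^1\times\R$, with the maximum of the three distances. We write $\alpha(\xi)=\alpha_a(z_k,u_k)$ and $\xi_t=(z_0+tw_0,w_0,a)$.

Let $\xi^*$ be an $A$-record of length $k$ with $A\le50$, $|x_k^*|\le1$ and $|\alpha(\xi^*)|\le L^{-3k}$. Then $W_i^*\ge C_1^{-k}/50$ for $i\le k$. If $L$ is large, \eqref{e.crude} shows that every $\xi$ within $2L^{-k}$ of $\xi^*$ satisfies
\[|z_i-z_i^*|\le\tfrac1{10},\qquad|w_i-w_i^*|\le W_i^*/4\qquad(i\le k).\]
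So every such $\xi$ is a $2A$-record. On this ball, $\alpha$ is of class $C^1$ with derivative at most $C^k$.

Along a line $t\mapsto\xi_t$ in this ball we have $\dot z_k=w_k$, $\dot a=0$ and $N=0$. Proposition~\ref{p.rec} and \eqref{e.alpha} give
\begin{equation}\label{e.line}
\dot y_k=u_k\dot x_k,\qquad|\dot u_k|\le Cb|\dot x_k|,\qquad\dot\alpha=(2+O(b))\dot x_k,\qquad|\dot x_k|\ge\tfrac1{200}.
\end{equation}
If $\xi$ is within $L^{-3k}$ of $\xi^*$, then $|\alpha(\xi)|\le L^{-k}/200$, provided $L$ is large. So there is a unique $t(\xi)\in(-L^{-k},L^{-k})$ with $\alpha(\xi_{t(\xi)})=0$, and $t(\xi)$ is of class $C^1$. Let $\zeta(\xi)$ be the endpoint $z_k$ of the record $\xi_{t(\xi)}$.

\smallskip
(i) Take for $\xi^*$ the given $20$-record. Then $\xi^*_{t(\xi^*)}$ is a critical record. The three inequalities follow by integrating \eqref{e.line} between $0$ and $t(\xi^*)$.

\smallskip
(ii) The critical records of length $k$ lie in a bounded set of dimension four. So they are covered by at most $CL^{12k}\le L^{13k}$ balls of radius $L^{-3k}$ centered at critical records. Fix one of these balls, with center $\xi^*=(z_0^*,w_0^*,a^*)$.

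Let $\xi$ move in this ball with speed at most $1$. The family $\xi_{t(\xi)}$ has $N\le3$, because the term $\dot t\,w_0$ does not contribute to $w_0\times\dot z_0$. Along this family $\alpha=0$. So \eqref{e.alpha} gives
\[|\dot x_k|\le Cb\,(|\dot x_k|+|\dot y_k|+|\dot u_k|+|\dot a|).\]
Combining this with Proposition~\ref{p.rec}, we obtain
\begin{equation}\label{e.zeta}
|\dot\zeta|\le Cb|\dot a|+(Cb)^k .
\end{equation}

Define $V(a)=f_a(\zeta(z_0^*,w_0^*,a))$ for $a\in I$ with $|a-a^*|\le L^{-3k}$. Since $\zeta=O(b)$, we have $V(a)\in Z_a$. By \eqref{e.zeta}, $V'=e_1+O(b)$. So $V$ is admissible.

If $\xi=(z_0,w_0,a)$ is a critical record in the ball, then $t(\xi)=0$. Apply \eqref{e.zeta} along a path from $\xi$ to $(z_0^*,w_0^*,a)$ with $a$ fixed. It shows that the critical value $f_a(\zeta(\xi))$ is within $(Cb)^k$ of $V(a)$.\qed

\section{Binding}

\subsection{Proof of Proposition~\ref{p.bind}}
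Note that $r$ is large, since $e^{-r}\le10\delta$. Let $k=\lfloor r/(3\log L)\rfloor$. Then $1\le k\le j$, $d\le L^{-3k}$ and $Kk\ge5r$.

Apply Proposition~\ref{p.crit}(i) to the last $k$ steps of the record. We obtain a critical point $\zeta$ of order $k$ of $f_{a^*}$. Since $a^*\in\Omega_n$, the critical value $v=f_{a^*}(\zeta)$ is $\lfloor5r\rfloor$-regular.

Put $D_i=|Df^i_{a^*}(v)e_1|$, and let $q$ be the first time with $D_q\ge d^{-3/2}$. By \eqref{e.reg}, $q+1\le5r$. Also by \eqref{e.reg}, the numbers $\kappa_i$ of Proposition~\ref{p.dist} for $(v,e_1)$, up to time $q$, are at most $e^{2\eps q}$.

Let $(z,u,a)$ satisfy \eqref{e.box}. Then
\[z-\zeta=(x-x_\zeta)(1,u_\zeta)+O(d^2),\qquad|x-x_\zeta|\le2d .\]
Since $\alpha_{a^*}(\zeta,u_\zeta)=0$, Taylor's formula and \eqref{e.split} give
\[f_{a^*}(z)-v=O(d)\,e^s(v)+O(d^2).\]
Along the segment from $v$ to $f_{a^*}(z)$, the field $e^s$ varies by $O(d)\,e_1$. So this segment is a path as in Proposition~\ref{p.dist}, with $H\le Cd$ and $T\le Cd^2$. Moreover
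\[H+T\sum_{i<q}\kappa_i^2D_i\le Cd+Cd^2\,q\,e^{4\eps q}d^{-3/2}\le Cr\,d^{1/2-20\eps}\le c_0 .\]
Hence $\frac12D_i\le|Df_{a^*}^i(f_{a^*}z)e_1|\le\frac32D_i$ for $i\le q$.

By \eqref{e.crude}, replacing $a^*$ by $a$ changes these norms by at most $C^{5r+2}d^\beta$. We fix $\beta\ge2$ so that this is at most $\frac14$. Since $D_i\ge1$, we get
\[\tfrac14D_i\le|Df_a^i(f_az)e_1|\le2D_i\qquad(i\le q).\]
So Proposition~\ref{p.field} applies to $f_a$ at the point $f_a(z)$. Writing $\alpha=\alpha_a(z,u)$, we deduce from \eqref{e.split} that
\begin{equation}\label{e.U}
\tfrac14|\alpha|D_i-(Cb)^{i+1}\le U_{i+1}\le2|\alpha|D_i+(Cb)^{i+1}\qquad(0\le i\le q).
\end{equation}

\smallskip
(i) Take $(z,u,a)=(z^*,u^*,a^*)$ and $i=\lfloor r/(4\log C_1)\rfloor$. Then $i\le q$ and $D_i\le e^{r/4}$. Since $b$ is small, $(Cb)^{i+1}\le e^{-r}$. So \eqref{e.U} gives $U_{i+1}\le e^{-r/2}$, and we take $m=i+1$.

\smallskip
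(ii) Take $p=q+1$. If $|\alpha|\ge d/e$, then $|\alpha|D_q\ge e^{r/2-1}$, which is large. Moreover $D_i\le D_q$ for $i\le q$. So \eqref{e.U} gives $U_p\ge e^{r/3}$, and $U_i\le10U_p$ for $i\le p$.\qed

\section*{Index}
\noindent
\begin{tabular}{@{}ll}
$C_1,\eps,K,\delta,M,I,Y_a,Z_a,z_i,w_i,W_i,u_i$&\S1.1\\
$h,\bar h,\|\cdot\|$, loss $\ell_n$, regular point&\S1.2\\
$S,e^s,\kappa_i,c_0,\alpha_a$&\S2.1\\
record, critical point, admissible curve, $L$&\S2.2\\
tame map, $\Omega_n,\beta,G_a,\Omega_B$&\S2.3\\
$E_n(V)$, piece&\S3.1\\
leaf, hyperbolic time, plaque, $\cT$&\S4
\end{tabular}

\begin{thebibliography}{WY2}
\bibitem[ABV]{ABV} J.~F. Alves, C. Bonatti, M. Viana, \emph{SRB measures for partially hyperbolic systems whose central direction is mostly expanding}, Invent. Math. 140 (2000), 351--398.
\bibitem[BC]{BC} M. Benedicks, L. Carleson, \emph{The dynamics of the H\'enon map}, Ann. of Math. 133 (1991), 73--169.
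\bibitem[BV]{BV} M. Benedicks, M. Viana, \emph{Solution of the basin problem for H\'enon-like attractors}, Invent. Math. 143 (2001), 375--434.
\bibitem[BY]{BY} M. Benedicks, L.-S. Young, \emph{Sinai--Bowen--Ruelle measures for certain H\'enon maps}, Invent. Math. 112 (1993), 541--576.
\bibitem[Be]{Be} P. Berger, \emph{Abundance of non-uniformly hyperbolic H\'enon-like endomorphisms}, in Strong regularity, Ast\'erisque 410 (2019); arXiv:0903.1473.
\bibitem[CM]{CM} N. Chernov, R. Markarian, \emph{Chaotic billiards}, Amer. Math. Soc., 2006.
\bibitem[CP]{CP} S. Crovisier, E. Pujals, \emph{Critical set for surface diffeomorphisms revisited}, arXiv:2601.08208.
\bibitem[FLQ]{FLQ} G. Froyland, S. Lloyd, A. Quas, \emph{Coherent structures and isolated spectrum for Perron--Frobenius cocycles}, Ergodic Theory Dynam. Systems 30 (2010), 729--756.
\bibitem[Ja]{Ja} M. Jakobson, \emph{Absolutely continuous invariant measures for one-parameter families of one-dimensional maps}, Comm. Math. Phys. 81 (1981), 39--88.
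\bibitem[MV]{MV} L. Mora, M. Viana, \emph{Abundance of strange attractors}, Acta Math. 171 (1993), 1--71.
\bibitem[Pl]{Pl} V. Pliss, \emph{On a conjecture of Smale}, Differ. Uravn. 8 (1972), 268--282.
\bibitem[Ta]{Ta} H. Takahasi, \emph{Abundance of non-uniform hyperbolicity in bifurcations of surface endomorphisms}, Tokyo J. Math. 34 (2011), 53--113; see also \emph{Critical points for surface maps and the Benedicks--Carleson theorem}, arXiv:0704.1599.
\bibitem[Ts]{Ts} M. Tsujii, \emph{A proof of Benedicks--Carleson--Jacobson theorem}, Tokyo J. Math. 16 (1993), 295--310.
\bibitem[WY1]{WY1} Q. Wang, L.-S. Young, \emph{Strange attractors with one direction of instability}, Comm. Math. Phys. 218 (2001), 1--97.
\bibitem[WY2]{WY2} Q. Wang, L.-S. Young, \emph{Toward a theory of rank one attractors}, Ann. of Math. 167 (2008), 349--480.
\bibitem[Yo]{Yo} J.-C. Yoccoz, \emph{A proof of Jakobson's theorem}, in Strong regularity, Ast\'erisque 410 (2019).
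\end{thebibliography}

\end{document}
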